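\documentclass{elsart1p}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\begin{frontmatter}
\title{Longest Curves for All Left-Invariant Sub-Lorentzian Structures on Anti-de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-D anti-de Sitter space is a Lie group, and it carries a family of left-invariant sub-Lorentzian structures. The longest curves have been described for the most symmetric one, whose metric is induced by the ambient space. We describe them for all these structures, on the universal cover of the group. We find exactly which points lie at infinite distance, and we find the cut time of every timelike geodesic. If the future cone lies strictly inside the ambient light cone, the cut time is determined by one elliptic integral. In all other cases a timelike geodesic is longest for as long as the distance between its ends is finite.

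\medskip
\noindent{\bf R\'esum\'e}
\medskip

\noindent
Nous d\'ecrivons les courbes de longueur maximale de toutes les structures sous-lorentziennes invariantes \`a gauche sur le rev\^etement universel de l'espace anti-de Sitter de dimension trois. Nous d\'eterminons les points \`a distance infinie et le temps de coupure de chaque g\'eod\'esique de genre temps.
\end{abstract}

\begin{keyword}
Sub-Lorentzian geometry, anti-de Sitter space, geodesic, cut time, conjugate point, Lam\'e equation
\MSC Primary: 53C50, 53C17; Secondary: 49K15
\end{keyword}
\end{frontmatter}

\section{Introduction}

The quadric $-x_1^2-x_2^2+x_3^2+x_4^2=-1$ in $\mathbb R^{2,2}$ is the anti-de Sitter space $AdS$. Like the sphere $S^3$, it is a Lie group, namely $\SU(1,1)\simeq\SL(2,\mathbb R)$. A bracket generating plane in its Lie algebra with a Lorentzian metric on that plane defines a left-invariant sub-Lorentzian structure. Horizontal curves connect any two points, so the basic questions concern the timelike ones. Which points do they reach, when is there a longest one, and which geodesics are longest? Since $AdS$ may contain timelike loops, questions about length belong to its universal cover $G$.

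Chang, Markina, and Vasil'ev \cite{CMV} introduced the structure whose metric is induced from $\mathbb R^{2,2}$. They proved connectivity by smooth horizontal curves, asked about the causal character of these curves, and integrated the geodesic equations. For the same metric, Grong and Vasil'ev \cite{GV} counted the timelike geodesics between two points of $G$ and studied the timelike future, and Podobryaev \cite{P1} found the cut locus. This metric has an extra one-parameter group of symmetries, and its geodesics are elementary. The same holds for the Heisenberg group, treated in \cite{SS}.

A general structure has no such symmetry. The left-invariant structures were classified in \cite{GMW}, and their extremals were studied in \cite{LLP}. Podobryaev \cite{P2} proved that longest curves exist on $G$ when the future cone lies strictly inside the ambient light cone. He noted that the remaining cases of the classification need a separate investigation.

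We treat all left-invariant structures on $G$. The future cone is called {\it elliptic}, {\it hyperbolic}, or {\it mixed}, according as all, none, or only some of its non-zero vectors are timelike for the ambient metric. Using the action of $G$ on the line, we define an explicit function $\kappa$ on $G$, which equals $-\infty$ unless the cone is mixed. Our main results are as follows.
\begin{itemize}
\item[1.] The distance from the identity to $g$ is infinite if and only if $\kappa(g)>0$ (Theorem~\ref{tfin}).
\item[2.] For hyperbolic and mixed cones, a timelike geodesic from the identity is longest if and only if $\kappa\le0$ at its end. Each point of the timelike future with $\kappa<0$ is reached by exactly one timelike geodesic (Theorem~\ref{tmain}).
\item[3.] For elliptic cones, the cut time of a timelike geodesic is either infinite or given by the equation \eqref{cut} (Theorem~\ref{tell}).
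\end{itemize}
The metric of \cite{CMV} has one particular mixed cone, and its spacelike curves correspond to one particular hyperbolic cone.

The scheme of reflections, conjugate points, and a covering argument is the one used by Sachkov \cite{Sa} in sub-Riemannian geometry. The study of semigroups in $G$ goes back at least to \cite{HH}. Our main step is a Sturm comparison for two second-order equations, which locates the conjugate points without an explicit Jacobian.

The paper is organized as follows. Section~\ref{s2} describes the structures and defines $\kappa$. Section~\ref{s3} deals with the existence of smooth timelike curves and of longest curves. Section~\ref{s4} contains the Hamiltonian formalism, and Section~\ref{s5} the study of conjugate points. The longest geodesics are found in Section~\ref{s6} for hyperbolic and mixed cones, and in Section~\ref{s7} for elliptic ones.

\section{Left-invariant vector fields}\label{s2}

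We identify $AdS$ with $\SL(2,\mathbb R)$ by
$$x\mapsto\begin{bmatrix}x_1+x_4&x_2+x_3\\ x_3-x_2&x_1-x_4\end{bmatrix}=x_1+x_2T+x_3X+x_4Y .$$
Elements of $G$ are written as matrices when only their projection matters. The ambient metric on the Lie algebra is $\langle M,N\rangle=\frac12\tr MN$. A vector $M$ is {\it elliptic} if $\langle M,M\rangle<0$.

A time-oriented left-invariant sub-Lorentzian structure is given by two future-directed lightlike vectors $A$, $B$ such that $A$, $B$, and $R=[A,B]$ form a basis. We scale them so that the vector $uA+vB$ of the future cone $\mathcal C=\{uA+vB:u,v\ge0\}$ has length $\sqrt{uv}$. Put
$$\alpha=4\langle A,A\rangle,\quad \beta=4\langle B,B\rangle,\quad \Gamma=-8\langle A,B\rangle,\quad D=\Gamma^2-4\alpha\beta .$$
The vector $R$ is orthogonal to $A$ and $B$, and
\begin{equation}\label{br}
[A,R]=\alpha B+\tfrac12\Gamma A,\qquad [B,R]=-\beta A-\tfrac12\Gamma B,\qquad 16\langle R,R\rangle=D\neq0 .
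\end{equation}

A {\it causal curve} is a solution of $\dot g=g(uA+vB)$ with bounded measurable controls $u,v\ge0$. Its length is $\int\sqrt{uv}\,dt$. It is {\it smooth timelike} if $u,v$ are smooth and positive. By left-invariance we let all curves start at $1$. Denote by $J^+\subset G$ the set of endpoints of causal curves. Let $d(g)$ be the supremum of the lengths of those ending at $g$, with $d=0$ outside $J^+$, and put $I^+=\{d>0\}$.

Let $g\mapsto g^*$ be the anti-automorphism of $G$ that fixes $A$ and $B$. Running the controls backwards replaces the endpoint $g$ by $g^*$, so $d(g^*)=d(g)$.

Along a causal curve, let $M(t)=g(t)^{-1}M(0)g(t)$ and put $p=\langle M,A\rangle$, $q=\langle M,B\rangle$, $y=\langle M,R\rangle$. Then
\begin{equation}\label{adj}
\dot p=-vy,\qquad \dot q=uy,\qquad \dot y=u(\alpha q+\tfrac12\Gamma p)-v(\beta p+\tfrac12\Gamma q),
\end{equation}
\begin{equation}\label{cas}
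y^2-\alpha q^2-\beta p^2-\Gamma pq=\tfrac1{16}D\langle M,M\rangle=\text{const}.
\end{equation}

The action on the row vectors $e(x)=(\cos x,\sin x)$ lifts to a right action $x\mapsto x\cdot g$ of $G$ on $\mathbb R$, which commutes with the shift by $\pi$. A vector $M$ generates the field $f_M\partial_x$, where
$$f_M(x)=\det\big(e(x),e(x)M\big)=\langle N_x,M\rangle .$$
Here $N_x$ runs once around an ellipse on the cone $\langle N,N\rangle=0$ when $x$ increases by $\pi$. We have
\begin{equation}\label{nx}
g^{-1}N_xg=\frac{N_{x\cdot g}}{\partial_x(x\cdot g)},\qquad f_R=f_Af_B'-f_Bf_A'.
\end{equation}
For $M\ne0$, the function $f_M$ has no zero, one double zero, or two simple zeros modulo $\pi$, according as $\langle M,M\rangle$ is negative, zero, or positive. At a zero, $(f_M')^2=4\langle M,M\rangle$.

A {\it trajectory} of a causal curve is a function $x(t)=x(0)\cdot g(t)$. It solves $\dot x=uf_A(x)+vf_B(x)$. A point where $f_A,f_B\ge0$ is a {\it barrier}: no trajectory crosses it to the left.

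If $\mathcal C$ contains an elliptic vector, we assume that it contains one with $f>0$. This is achieved by conjugation with $\mathrm{diag}(1,-1)$. Then $f_A$ is positive wherever $f_B\le0$, and vice versa.

\begin{definition}
Suppose that $\mathcal C$ is mixed, and let $M\in\{A,B\}$. Put $\kappa_M=-\infty$ if $f_M>0$, and $\kappa_M=+\infty$ if $f_M<0$. If $f_M$ has a zero, let $(r_M,s_M)$ be a component of $\{f_M>0\}$; when this set is empty, let $r_M=s_M$ be a zero. Then put
$$\kappa_M(g)=r_M\cdot g-s_M .$$
Finally, $\kappa=\max(\kappa_A,\kappa_B)$. For elliptic and hyperbolic cones, $\kappa\equiv-\infty$. In all cases, $\Omega=\{\kappa<0\}$.
\end{definition}

Thus $\kappa_M$ tells whether $g$ carries the left end of a positivity interval of $f_M$ past its right end. Both ends are barriers. If $\kappa\ge0$ at some point of a smooth timelike curve, then $\kappa>0$ at all its later points.

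We call a mixed cone {\it degenerate} if $f_A\le0$ everywhere or $f_B\le0$ everywhere. In that case $J^+\cap\Omega=\emptyset$. In all other cases $1\in\Omega$.

\section{Existence of smooth timelike horizontal curves}\label{s3}

\begin{lemma}\label{lsm}
Let a causal curve of length $\ell>0$ end at $g$, and let $\ell'<\ell$. Then every point near $g$ is the endpoint of a smooth timelike curve longer than $\ell'$. In particular, $I^+$ is open and $d$ is lower semicontinuous.
\end{lemma}

\begin{pf}
The controls $u,v$ are bounded away from zero on a set $\Sigma$ of positive measure. Bounded variations supported in $\Sigma$ move the endpoint in all directions. Otherwise a non-zero solution of \eqref{adj} would have $p=q=0$ almost everywhere on $\Sigma$. Then also $uy=\dot q=0$ almost everywhere on $\Sigma$, which is impossible.

Hence some three-parameter affine family of non-negative controls is mapped diffeomorphically onto a neighbourhood of $g$. Mollify this family and add a small positive constant. The endpoints and the lengths change uniformly little, and by Brouwer's theorem the new endpoints still cover a neighbourhood of $g$.\qed
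\end{pf}

\begin{lemma}\label{lhyp}
Let $\mathcal C$ be hyperbolic. Along causal curves, $\int(u+v)\,dt$ is bounded by a continuous function of the endpoint. Moreover, $\langle g^{-1}Bg,A\rangle\ne\langle B,A\rangle$ for $g\in I^+$.
\end{lemma}

\begin{pf}
Take $M(0)=B$ and $\epsilon=-\sgn D$. Put $\tilde p=\epsilon(p(0)-p)$, $\tilde q=\epsilon(q-q(0))$, and $\tilde y=\epsilon y$. By \eqref{adj} and \eqref{cas},
$$\dot{\tilde p}=v\tilde y,\qquad \dot{\tilde q}=u\tilde y,\qquad \tilde y^2=\tfrac18|D|\tilde q+4\langle \tilde qA+\tilde pB,\tilde qA+\tilde pB\rangle .$$
We have $M=B$ while $\int_0^tu=0$, and just afterwards $\tilde y=(|D|/16+o(1))\int_0^tu>0$. As long as $\tilde y>0$, the functions $\tilde p,\tilde q$ are non-negative and non-decreasing, so $\tilde y^2\ge|D|\tilde q/8$. Therefore $\tilde y$ stays positive, and integration gives $\tilde q\ge|D|(\int u)^2/32$. Interchanging $A$ and $B$ bounds $\int v$. At the end of a smooth timelike curve we have $\tilde p>0$, which is the second assertion.\qed
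\end{pf}

The next statement answers the question of \cite{CMV} for timelike curves. Apart from smoothness and length, it is the known controllability criterion on $\SL(2,\mathbb R)$; compare \cite{BGRS,JS}.

\begin{theorem}
Any two points of $AdS$ can be joined by a smooth timelike future-directed horizontal curve if and only if $\mathcal C$ is not hyperbolic. The curve can then be taken arbitrarily long.
\end{theorem}

\begin{pf}
For a hyperbolic cone, Lemma~\ref{lhyp} excludes timelike loops. Otherwise an elliptic vector inside $\mathcal C$ generates such a loop. The projection of $I^+$ is then an open semigroup containing $1$, so it is the whole group. It remains to add loops and apply Lemma~\ref{lsm}.\qed
\end{pf}

\begin{lemma}\label{lcomp}
For causal curves ending in a given compact subset of $\Omega$, the integral $\int(u+v)\,dt$ is bounded. Every $g\in J^+\cap\Omega$ is the endpoint of a longest curve, and $d(g)<\infty$.
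\end{lemma}

\begin{pf}
We may assume that $\mathcal C$ is neither hyperbolic nor degenerate. For $M=A,B$ there is a trajectory $x_M$ that stays in a compact interval, independent of the curve, on which $f_M>0$. If $f_M$ has a zero, start slightly to the right of $r_M$; the points of $(r_M,s_M)$ near its ends are barriers. If $f_M>0$, start anywhere, since every period contains a barrier.

Choose $0<\mu_1<\mu_2$ with $f_A+\mu_if_B>0$. Then
\begin{equation}\label{two}
\int v-\mu_1\int u\le\int\frac{dx_B}{f_B(x_B)},\qquad \int u-\frac1{\mu_2}\int v\le\int\frac{dx_A}{f_A(x_A)} .
\end{equation}
The right-hand sides are bounded, and hence so are $\int u$ and $\int v$.

Parametrize a maximizing sequence on $[0,1]$ with constant $u+v$. Along a subsequence the controls converge weakly and the curves uniformly. The length is concave in the controls, hence weakly upper semicontinuous, so the limit is longest.\qed
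\end{pf}

\begin{proposition}\label{pinf}
If $\kappa(g)>0$, then $d(g)=\infty$.
\end{proposition}

\begin{pf}
Let $\kappa_B(g)>0$, say. Take $H$ in the interior of $\mathcal C$ with $f_H>0$. Let $N$ be the first point of the segment from $H$ to $B$ for which $f_N$ has a zero. After conjugation by a rotation this zero is $0$, and $N$ is a positive multiple of $N^\circ=\left[\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right]$. Either $N=B$ or $f_B(0)<0$.

{\it Step 1: if $0\cdot h>\pi$, then $h\in I^+$.} Write $h=h'\exp(tH)$ with $t>0$ and $0\cdot h'=\pi$. Since $I^+$ is open, it suffices to show that $h'\in\overline{J^+}$. The matrix of $h'$ is $\left[\begin{smallmatrix}\lambda&0\\ \nu&1/\lambda\end{smallmatrix}\right]$ with $\lambda<0$. For $k=\exp(\varepsilon H)$ with small $\varepsilon>0$, the entry $k_{12}$ is small and positive, and
$$\exp(t_1N^\circ)\,k\,\exp(t_2N^\circ)=\begin{bmatrix}k_{11}-t_2k_{12}&k_{12}\\ \ast&k_{22}-t_1k_{12}\end{bmatrix}.$$
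Choose $t_1,t_2>0$ so that the diagonal entries are $\lambda$ and $(1+\nu k_{12})/\lambda$. The remaining entry is then $\nu$. These elements of $J^+$ send $0$ into $(0,\pi)$, so they tend to $h'$ in $G$ as $\varepsilon\to0$.

{\it Step 2: if $\kappa_B(h)>0$, then $h\in I^+$.} For $N=B$ this is Step~1. Otherwise let $O$ be the component of $\{f_B<0\}$ containing $0$. It is $\mathbb R$, or may be taken to be $(s_B-\pi,r_B)$. So there are $x_1,x_2\in O$ with $x_1\cdot h>x_2+\pi$. Since $f_B<0<f_A$ on $O$, there are $h_1,h_2\in J^+$ with $x_1\cdot h_1=0$ and $0\cdot h_2=x_2$. By Step~1, $h_1^{-1}hh_2^{-1}\in I^+$, and hence $h\in I^+$.

{\it Step 3.} It remains to find arbitrarily long curves whose endpoints $h$ satisfy $\kappa_B(h^{-1}g)>0$. If $f_B<0$ everywhere, any curves will do. Otherwise choose $x\in(s_B\cdot g^{-1},r_B)$ close to $r_B$. It suffices to have $x\cdot h<r_B$. If $f_B(x)<0$, use a constant timelike control that fixes $x$. If not, $r_B$ is a double zero, and we use controls with $uf_A=vf_B$ along the trajectory of $x$. The length is then $\frac12\int dx/\sqrt{f_Af_B}$, which diverges as the trajectory approaches $r_B$.\qed
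\end{pf}

Every point with $\kappa\ge0$ is a limit of points with $\kappa>0$. Thus $I^+\cap\Omega$ is the interior of $\{0<d<\infty\}$. In particular, it is invariant under $g\mapsto g^*$.

\section{Hamiltonian formalism}\label{s4}

Parametrize a longest curve so that $u+v=1$. The Pontryagin Maximum Principle \cite{AS} gives a number $\nu\in\{0,2\}$ and a solution of \eqref{adj}, not both zero, with the following property. The function $\nu\sqrt{uv}-up-vq$ is non-positive for all $u,v\ge0$, and it vanishes almost everywhere at the actual controls.

{\bf Case $\nu=2$.} Then $p,q>0$, $pq=1$, and $up=vq$. Writing $q=e^\theta$ and passing to arc length, we obtain
\begin{equation}\label{geo}
\dot g=gU,\qquad U=e^\theta A+e^{-\theta}B,\qquad \dot\theta=y,\qquad \dot y=\alpha e^{2\theta}-\beta e^{-2\theta}.
\end{equation}
These analytic curves are the {\it timelike geodesics}. We denote the corresponding vector $M(t)$ by $P(t)$. By \eqref{cas} there are first integrals
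\begin{equation}\label{ED}
E=y^2-\alpha e^{2\theta}-\beta e^{-2\theta},\qquad \Delta=\Gamma-E=-\tfrac1{16}D\langle P,P\rangle .
\end{equation}
A {\it segment} is a piece of a timelike geodesic, translated so as to start at $1$. The map $\Exp$ sends its initial data $\theta,y$ and its length $\ell>0$ to its endpoint.

{\bf Case $\nu=0$.} Then $p,q\ge0$ and $up+vq=0$. We call such a curve a {\it lightlike extremal}. Here $pq=0$, and the zeros of $q-p$ are simple, because $\dot q-\dot p=y$. Where $q>0$, the curve follows $A$ and $\ddot q=\alpha q$. Where $p>0$, it follows $B$ and $\ddot p=\beta p$.

So arcs of $A$ and $B$ alternate. Put $\varpi=\pi/\sqrt{-\alpha}$ if $\alpha<0$, and $\varpi=\infty$ otherwise. An arc of $A$ lasts at most $\varpi$, and exactly $\varpi$ if it lies between two switchings. The same holds for $B$, with $\beta$ in place of $\alpha$.

\begin{lemma}\label{lnull}
A point of $J^+\cap\Omega$ lies in $I^+$ if and only if it is not the endpoint of a lightlike extremal, the constant curve included.
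\end{lemma}

\begin{pf}
If $d(g)=0$, every causal curve to $g$ is longest, so it is a lightlike extremal. Conversely, suppose that a lightlike extremal and a smooth timelike curve both end at $g\in\Omega$.

{\it Elliptic cone.} Here $D>0$, so $f_R$ has two simple zeros modulo $\pi$. The matrix $\exp(\varpi A)$ is a multiple of $A$, so it anticommutes with $R$, and it moves each zero of $f_R$ to the next one. The same holds for $B$. Hence the extremal has a trajectory $x(t)$ such that, for some sign $\epsilon$, we have $\epsilon f_R(x)\ge0$ on the arcs of $A$ and $\epsilon f_R(x)\le0$ on the arcs of $B$. With $x_0=x(0)$, consider the function
$$h\mapsto\epsilon\log\partial_x(x\cdot h)\big|_{x=x_0}-\int_{x_0}^{x_0\cdot h}\mu\,dx,\qquad \mu=\min\big(\epsilon f_A'/f_A,\ \epsilon f_B'/f_B\big).$$
Its derivative along a causal curve is $u(\epsilon f_A'-\mu f_A)+v(\epsilon f_B'-\mu f_B)$. By \eqref{nx}, this is zero along the extremal and positive almost everywhere along the timelike curve, a contradiction.

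For the other cones we may assume $\beta\ge0$. Replacing $g$ by $g^*$ if necessary, we have
\begin{equation}\label{pat}
g=e^{t_1B}e^{t_2A},\ \ t_2\le\varpi,\qquad\text{or}\qquad g=e^{t_1B}e^{\varpi A}e^{t_3B},\ \ \alpha<0,\ t_3>0.
\end{equation}

{\it Hyperbolic cone.} Only the first form occurs, and it contradicts Lemma~\ref{lhyp}.

{\it Mixed cone.} We may assume $\beta>0$. Indeed, if $\beta=0$, replace $B$ by $B-\varepsilon A$. This enlarges the open set $I^+$ and changes $\kappa$ and the point \eqref{pat} only slightly.

On the component of $\{f_A>0\}$ containing $[s_B-\pi,r_B]$, choose a coordinate $\xi\in\mathbb R$ in which $A$ acts as $\partial_\xi$ and this interval is $[-\xi_0,\xi_0]$. Then $B$ acts as $F(\xi)\partial_\xi$, where $F''=\alpha F+\Gamma/2$ by \eqref{br}. So $F$ is even and increases on $(0,\varpi)$. For $\alpha<0$ it has the form $c_1-c_2\cos(\pi\xi/\varpi)$ with $c_2>0$.

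Let $\xi_1<\xi_2$ be the trajectories of $-\xi_0$ and $\xi_0$ along the timelike curve, and put $m=(\xi_1+\xi_2)/2$. They end in the chart by \eqref{pat}, and the barriers keep them there. For $t>0$ we have $\xi_1>-\xi_0$ and $\xi_0<\xi_2<2\varpi-\xi_0$, so $m>0$. While $m<\varpi$,
$$\dot\xi_2-\dot\xi_1=v\big(F(\xi_2)-F(\xi_1)\big)>0 .$$
At $m=\varpi$ we have $F(\xi_1)=F(\xi_2)>0$, so $\dot m>0$ and this value is passed at most once. Thus $\xi_2-\xi_1>2\xi_0$ whenever $t>0$ and $m\le\varpi$. This excludes the first form in \eqref{pat}.

For the second form, $g\in\Omega$ gives $2\xi_0<\varpi$. At the end of the curve we then have $m>\varpi$, $\xi_1>\xi_0$, and
$$\int_{\xi_1}^{\xi_2}\frac{d\xi}{F}=\int_{\varpi-\xi_0}^{\varpi+\xi_0}\frac{d\xi}{F}.$$
The derivative of the left-hand side is $u(1/F(\xi_2)-1/F(\xi_1))$, which is positive while $m>\varpi$ and $\xi_1>\xi_0$. Going back in time, the integral decreases, so $\xi_1$ cannot reach the zero $\xi_0$ of $F$. We arrive at $m=\varpi$ with $\xi_2-\xi_1<2\xi_0$, a contradiction.\qed
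\end{pf}

\begin{lemma}\label{lprop}
If the endpoints of a sequence of segments tend to $g\in I^+\cap\Omega$, then along a subsequence their initial data and lengths converge to those of a segment ending at $g$.
\end{lemma}

\begin{pf}
By Lemma~\ref{lcomp}, $g\neq1$, the lengths $\ell_n$ are bounded, and the segments lie in a compact set. If $P_n(0)$ is bounded, then $P_n(t)$ is uniformly bounded, and the claim follows.

Suppose that $|P_n(0)|\to\infty$. Parametrize the segments as in Lemma~\ref{lcomp} and pass to a weak limit of the controls. Along a subsequence, $P_n/|P_n(0)|$ tends uniformly to a non-zero solution of \eqref{adj} with $p,q\ge0$, and
$$\int(up+vq)\,dt=\lim 2\ell_n/|P_n(0)|=0 .$$
So a lightlike extremal ends at $g$, contrary to Lemma~\ref{lnull}.\qed
\end{pf}

\section{Conjugate points}\label{s5}

A segment is {\it conjugate} if it is a critical point of $\Exp$. Along a geodesic we put
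$$a^2=\alpha e^{2\theta},\quad b^2=\beta e^{-2\theta},\quad W=2(a^2+b^2),\quad L=-\frac{d^2}{dt^2}+W,\quad V=e^\theta A-e^{-\theta}B .$$
The quantities $a^2$, $b^2$ may be negative; the roots $a,b\ge0$ are used only when they are real. Note that $\dot y=a^2-b^2$ and $Ly=0$.

\begin{lemma}\label{ljac}
A segment over $[t_0,t_1]$ is conjugate if and only if the equation $L(L-\Delta)c=0$ has a non-zero solution with $c=\dot c=0$ at both ends. If $L\psi=\Delta\psi$, then $\psi(R-\frac12yU)+\frac12\dot\psi V=g^{-1}M_0g$ for a constant $M_0$.
\end{lemma}

\begin{pf}
We have $\dot U=yV$, $\dot V=yU$, $[U,V]=-2R$, and $2[U,R]=\dot yU+(\Gamma-a^2-b^2)V$. A variation $J=g^{-1}\delta g$ satisfies $\dot J+[U,J]=\delta\theta\,V$, where $L\,\delta\theta=0$. For $J=hU+kV+cR$ this reads
$$\dot c=2k,\qquad \tfrac{d}{dt}(h+\tfrac12yc)=0,\qquad \dot k+yh+\tfrac12(\Gamma-a^2-b^2)c=\delta\theta .$$
When $h=-yc/2$, the last equation becomes
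\begin{equation}\label{dth}
2\,\delta\theta=-(L-\Delta)c .
\end{equation}
This gives the second assertion. For the first, $J(t_0)=0$ forces $h=-yc/2$. The equality $J(t_1)+\delta\ell\,U=0$ then means $c(t_1)=\dot c(t_1)=\delta\ell=0$.\qed
\end{pf}

Let $\Delta\ne0$. Then $c=\eta-\psi$, where $L\eta=0$ and $L\psi=\Delta\psi$, and the Cauchy data $(\eta,\dot\eta)$ and $(\psi,\dot\psi)$ agree at both ends. Let $\Psi_\lambda$ be the transfer matrix of $L-\lambda$ from $t_0$ to $t_1$, and put $\mathcal M=\Psi_0^{-1}\Psi_\Delta$. The segment is conjugate exactly when $\mathcal M$ fixes a non-zero vector, that is, when $\tr\mathcal M=2$.

By Sturm's comparison theorem, the angle by which $(\psi,\dot\psi)$ is ahead of $(\eta,\dot\eta)$ passes the multiples of $\pi$ strictly in the direction of the sign of $\Delta$. On a conjugate segment it therefore changes by $2\pi j\sgn\Delta$ with an integer $j\ge1$.

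Trajectories provide solutions $\psi$. Put $N=g^{-1}N_xg$, and let
$$\mathsf A=e^\theta\langle N,A\rangle,\qquad \mathsf B=e^{-\theta}\langle N,B\rangle,\qquad \mathsf R=\langle N,R\rangle,\qquad \psi=\mathsf A-\mathsf B .$$
From \eqref{adj} we get
\begin{equation}\label{psi}
\dot\psi=y(\mathsf A+\mathsf B)-2\mathsf R,\qquad L\psi=\Delta\psi .
\end{equation}
By \eqref{cas}, $\mathsf R^2=b^2\mathsf A^2+a^2\mathsf B^2+\Gamma\mathsf{AB}$, and hence
\begin{equation}\label{wr}
\mathsf A\,(y\dot\psi-\dot y\psi)=(y\mathsf A-\mathsf R)^2-\Delta\mathsf{AB}-a^2\psi^2 .
\end{equation}

\begin{lemma}\label{lneg}
A segment ending in $\Omega$ is not conjugate if $\Delta\le0$ or if $\mathcal C$ is hyperbolic.
\end{lemma}

\begin{pf}
A function $c$ as in Lemma~\ref{ljac} satisfies
$$0=\int(Lc)^2-\Delta\int cLc=\int\big((L-\Delta)c\big)^2+\Delta\int c(L-\Delta)c .$$
This is impossible if $\Delta=0$, and also if $\Delta<0$ and $\alpha,\beta\ge0$. For a hyperbolic cone we have $\alpha,\beta\ge0$ and $W-\Delta=y^2+4\langle U,U\rangle\ge0$, so $\Delta>0$ is impossible too.

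It remains to treat $\Delta<0$ and, say, $\alpha<0$. Then $f_A>0$, and as in Lemma~\ref{lcomp} there is a trajectory along which $f_B>0$. For it $\mathsf A,\mathsf B>0$ by \eqref{nx}. By \eqref{wr}, the Wronskian of $y$ and $\psi$ never vanishes. So, as the interval grows from a point to $[t_0,t_1]$, the matrix $\mathcal M$ turns the initial data of $\psi$ by less than $\pi$. It then turns every vector by less than $2\pi$, and the segment is not conjugate.\qed
\end{pf}

From now on in this section, $\Delta>0$ and $\mathcal C$ is not hyperbolic. Then $D>0$, and $P$ is elliptic. Put $K=\sqrt{\Delta D}$ and $Z=y^2+\Delta=\Gamma+a^2+b^2$. We define the {\it phase} $\phi$ of Cauchy data $(c,\dot c)$ as the argument of
$$z=Z^{-1/2}\big(Z\dot c-y\dot yc+iKc\big).$$
In terms of the slope $w=\dot c/c$ we have $K\cot\phi=Zw-y\dot y$. Expanding the squares gives $|z|^2=c^2Q(w)$, where
\begin{equation}\label{Q}
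Q(w)=(yw-\dot y)^2+\Delta(w^2+y^2-W)+\Delta^2 .
\end{equation}
For any function $w(t)$, differentiation gives
\begin{equation}\label{ph}
\dot\phi=\frac KZ-\frac{K(\dot w+w^2-W+\Delta)}{Q(w)} .
\end{equation}
Thus $\dot\phi=K/Z$ for solutions of $L\psi=\Delta\psi$, and $\dot\phi=K/Z-K\Delta/Q(w)$ for solutions of $L\eta=0$.

\begin{proposition}\label{pconj}
If $\mathcal C$ is hyperbolic or mixed, then no segment ending in $\Omega$ is conjugate.
\end{proposition}

\begin{pf}
By Lemma~\ref{lneg} we may assume that $\Delta>0$, that $\mathcal C$ is mixed and non-degenerate, and that $\beta\ge0$. Put
$$w_\pm=y\pm2b,\qquad n_\pm=(y\pm b)^2-a^2,\qquad m_\pm=\Delta+n_\pm=\Gamma+2b^2\pm2by .$$
Then
\begin{equation}\label{id}
\dot w_\pm+w_\pm^2-W=yw_\pm-\dot y=\tfrac12(w_\pm^2+y^2-W)=n_\pm,\qquad \dot n_\pm=\mp2bn_\pm .
\end{equation}
Hence $Q(w_\pm)=m_\pm^2$, and the signs of $n_\pm$ are constant. Also $m_\pm>0$. This is clear if $\alpha\le0$. If $\alpha>0$, the presence of an elliptic vector in $\mathcal C$ forces $\Gamma>0$, and $m_+m_-=D+4b^2\Delta>0$. Let $0<\phi_+\le\phi_-<\pi$ be the phases of $w_\pm$. By \eqref{ph}, $\dot\phi_\pm=K/Z-K/m_\pm$.

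We first express the condition $\kappa_B<0$ through phases. Let $\Phi(t,x)$ be the continuous phase of $\big(f_V(x),\,yf_U(x)-2f_R(x)\big)$. This vector is the image of $N_x$ under a linear map with kernel $\mathbb RP$. Since $P$ is elliptic, $\Phi$ is strictly monotone in $x$ and changes by $2\pi$ over a period. By \eqref{nx} and \eqref{psi}, its derivative along any trajectory is $K/Z$.

On $[s_B-\pi,r_B]$ we have $f_V>0$, and we normalize $\Phi\in(0,\pi)$ there. At the two ends $f_B=0$ and $f_R=\mp\sqrt\beta f_A$, so $\Phi(t,s_B-\pi)=\phi_+$ and $\Phi(t,r_B)=\phi_-$. Trajectories cross these ends to the right, and $\dot\phi_\pm<K/Z$. So $\Phi$ increases in $x$. The trajectory of $r_B$ ends to the left of $s_B$, and therefore
$$\phi_-(t_0)+\int_{t_0}^{t_1}\frac KZ\,dt<\phi_+(t_1)+2\pi .$$

On a conjugate segment, the phase $\phi$ of some solution of $L\eta=0$ satisfies $\int K/Z\ge2\pi+\phi(t_1)-\phi(t_0)$. Put $\chi_\pm=\phi-\phi_\pm$. It is thus enough to prove that every solution of $L\eta=0$ satisfies
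\begin{equation}\label{goal}
\chi_-(t_0)\le\chi_+(t_1).
\end{equation}
We have $\chi_-\le\chi_+$ and
\begin{equation}\label{chi}
\dot\chi_\pm=K\big(1/m_\pm-\Delta/Q(w)\big).
\end{equation}
At $\chi_\pm\in\pi\mathbb Z$ the right-hand side is $Kn_\pm/m_\pm^2$. So $\chi_\pm$ cannot cross $\pi\mathbb Z$ downwards when $n_\pm\ge0$. Normalize $\chi_-(t_0)\in[0,\pi)$. In all cases below $n_+\ge0$, so \eqref{goal} holds if $\chi_+$ is ever at least $\pi$. We may therefore assume that $\chi_+<\pi$ throughout.

{\bf Case 1: $n_\pm\ge0$ and $a^2\le b^2$.} Then $\phi_-\le\phi<\phi_++\pi$, so $w\notin(w_-,w_+)$. If $0\le y\le2b$, then $w^2\ge w_-^2$, and $w^2+y^2-W\ge2n_-$. If $y>2b$, then
$$y^2-W-n_-=2by-3b^2-a^2\ge b^2-a^2\ge0 .$$
In both cases $Q(w)\ge\Delta m_-$ by \eqref{Q}. So $\dot\chi_-\ge0$ when $y\ge0$. In the same way, $\dot\chi_+\ge0$ when $y\le0$. Since $\dot y\le0$ and $\chi_-\le\chi_+$, we obtain \eqref{goal}.

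This covers $\alpha\le0$ and, after interchanging $A$ and $B$, also $\beta=0$. Now let $\alpha,\beta>0$. Then $y^2-(a\pm b)^2$ are constants. If $|y|\le|a-b|$, then $a-b$ does not change sign. We may assume $a\le b$, and Case~1 applies again.

Otherwise, after reversing time, $y>|a-b|$. Extend $\theta$ to its maximal interval, on which it takes all real values, and choose the origin of time so that $a(0)=b(0)$. Then $y$ is even and $a(-t)=b(t)$. Reversing time and interchanging $A$ and $B$ simultaneously, we may assume $t_0+t_1\le0$. Here $n_+>0$.

Let $\phi_y\in(0,\pi)$ be the phase of the solution $y$, and put $\sigma_\pm=\phi_y-\phi_\pm$. We have $K\cot\phi_y=\Delta\dot y/y$ and $K\cot\phi_\pm=ym_\pm\pm2\Delta b$. The subtraction formula for the cotangent gives
\begin{equation}\label{sig}
K\cot\sigma_\pm=\frac{ym_\pm^2}{n_\pm}-K\cot\phi_\pm=\Delta\Big(\frac{\Delta y}{n_\pm}+y\mp2b\Big).
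\end{equation}

{\bf Case 2: $n_-\ge0$.} As in Case~1, $\dot\chi_-\ge0$ for $t\le0$. So it suffices to prove \eqref{goal} when $t_0=-t_1<0$.

We minimize $\phi(t_1)-\phi(-t_1)$ over all solutions. The flow preserves area in the $z$-plane, so the derivative of $\phi(t_1)$ with respect to $\phi(-t_1)$ is $|z(-t_1)|^2/|z(t_1)|^2$. The quadratic form $|z(t_1)|^2-|z(-t_1)|^2$ vanishes on the even solution and on the odd one. It therefore vanishes either identically or nowhere else, and the minimum is attained at one of these two solutions.

The phase increment of the odd solution is positive, and that of the even solution $y$ is negative. It remains to check that $\sigma_-(-t_1)\le\sigma_+(t_1)$. If $n_-=0$, then $\sigma_-=0<\sigma_+$. Otherwise the inequality follows from \eqref{sig}, because
$$n_+(t)-n_-(-t)=2(a+b)(y+b-a)>0 .$$

{\bf Case 3: $n_-<0$.} Now $y<a+b$. Put $w_*(t)=-w_+(-t)=-y-2a$. Its phase is $\phi_*(t)=\pi-\phi_+(-t)$, and $\phi_+<\phi_y<\phi_-<\phi_*$. Since
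$$\dot w_*+w_*^2-W=\tfrac12(w_*^2+y^2-W)=n_+(-t)>0,$$
the phase $\phi$ cannot cross $\phi_*$ downwards.

Suppose that $\phi(t_0)\ge\phi_*(t_0)$. Then $w\notin(w_*,w_+)$ throughout, where $w_*<0<w_+$. So $Q(w)>\Delta^2>\Delta m_-$. Thus $\chi_-$ increases, and \eqref{goal} holds.

Suppose that $\phi(t_0)<\phi_*(t_0)$. Then $\chi_-(t_0)<\phi_*(t_0)-\phi_y(t_0)=\sigma_+(-t_0)$. Also $\phi>\phi_y$ throughout, so $\chi_+(t_1)>\sigma_+(t_1)$. We need $\sigma_+(-t_0)\le\sigma_+(t_1)$. Write
$$\frac y{n_+}=\frac{y+a-b}{y^2-(a-b)^2}\cdot\frac{y}{y+a+b},\qquad y-2b=a-b-\frac{(a+b)^2-y^2}{y+a+b}.$$
The quantities $y^2-(a-b)^2$ and $(a+b)^2-y^2$ are positive constants. The function $a-b$ increases with $t$, while $y$, $a+b$, and $y/(a+b)$ are even and increase with $|t|$. Since $|t_1|\le-t_0$, both expressions are at least as large at $-t_0$ as at $t_1$. By \eqref{sig} the proof is complete.\qed
\end{pf}

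\section{Sub-Lorentzian geodesics for hyperbolic and mixed cones}\label{s6}

\begin{lemma}\label{lcov}
A proper local diffeomorphism defined on a contractible manifold is injective.
\end{lemma}

\begin{pf}
It is a finite universal covering of its image. The image is thus a finite-dimensional aspherical manifold with a finite fundamental group. This group has no torsion \cite[Proposition~2.45]{Ha}, so it is trivial.\qed
\end{pf}

\begin{theorem}\label{tmain}
Let the cone $\mathcal C$ be hyperbolic or mixed.
\begin{itemize}
\item[1.] Every $g\in I^+$ with $\kappa(g)<0$ is joined to $1$ by exactly one timelike geodesic. It is the only longest curve to $g$, up to parametrization, and $d$ is real analytic near $g$.
\item[2.] A timelike geodesic from $1$ to $g$ is longest if and only if $\kappa(g)\le0$.
\end{itemize}
\end{theorem}

\begin{pf}
For a degenerate cone, $\kappa>0$ on $I^+$, and Proposition~\ref{pinf} gives everything. Otherwise let $\mathcal S$ be the open set of data $(\theta,y,\ell)$ of the segments ending in $\Omega$. Its fibre over each $(\theta,y)\in\mathbb R^2$ is a non-empty interval with left end $0$. So $\mathcal S$ is contractible.

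The map $\Exp:\mathcal S\to I^+\cap\Omega$ is a local diffeomorphism by Proposition~\ref{pconj}, and it is proper by Lemma~\ref{lprop}. Hence it is injective. By Lemma~\ref{lcomp}, every point of $I^+\cap\Omega$ is the end of a longest curve, and this curve is a timelike geodesic. So $\Exp$ is an analytic diffeomorphism onto $I^+\cap\Omega$, with $d\circ\Exp=\ell$. This proves the first assertion.

Suppose that $\kappa=0$ at the end of a segment. Its shorter initial parts end in $\Omega$ and are longest, so the segment is longest by the lower semicontinuity of $d$. If $\kappa>0$ at the end, the distance is infinite.\qed
\end{pf}

\begin{theorem}\label{tfin}
For every left-invariant sub-Lorentzian structure on $G$, we have $d(g)=\infty$ if and only if $\kappa(g)>0$.
\end{theorem}

\begin{pf}
By Lemma~\ref{lcomp} and Proposition~\ref{pinf}, we only need to prove that $d(g)<\infty$ for $g\in I^+$ with $\kappa(g)=0$. The cone is then mixed and non-degenerate.

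{\bf Case $\alpha\beta\ne0$.} Let $\beta>0$, and take a smooth timelike curve to $g$. The trajectory $x_B$ of $r_B$ stays in $[r_B,s_B]$. Where $f_Af_B>0$ we have $\dot x\ge2\sqrt{uv}\sqrt{f_Af_B}$. All zeros of $f_Af_B$ are simple, so the length gained while $x_B$ is in this set is bounded by a convergent integral $\frac12\int dx/\sqrt{f_Af_B}$. If $\alpha<0$, this is the whole length.

If $\alpha>0$, apply the same estimate to the trajectory $x_A$ of $r_A$. The remaining times form an interval on which $f_A(x_B)\le0$ and $f_B(x_A)\le0$. On it, $x_B$ and $x_A$ stay in fixed compact parts of $(r_B,s_B)$ and $(r_A,s_A)$, and \eqref{two} bounds the length.

{\bf Case $\alpha\beta=0$.} Let $\beta=0$. After conjugation and scaling,
$$A=\begin{bmatrix}0&-\alpha/4\\-1&0\end{bmatrix},\qquad B=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad \Gamma=4 .$$
The point $g$ is a limit of points of $I^+\cap\Omega$. If $d(g)=\infty$, there is a sequence of segments ending in $\Omega$ with bounded endpoints and lengths $\ell\to\infty$. Mark the values at their two ends by $0$ and $1$. Reversing time, we may assume $\theta_0\le\theta_1$.

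By \eqref{geo}, the first column of $e^{-\theta/2}g(t)$ satisfies $\ddot S=-\Delta S/4$. Let $S$ be the solution with $S(0)=0$ and $\dot S(0)=1$, evaluated at $\ell$. The endpoint has the entries
$$g_{11}=e^{\frac{\theta_1-\theta_0}2}\Big(\dot S-\frac{y_0S}2\Big),\qquad g_{22}=e^{\frac{\theta_0-\theta_1}2}\Big(\dot S+\frac{y_1S}2\Big),\qquad g_{21}=-e^{\frac{\theta_0+\theta_1}2}S .$$
Since $\kappa_B<0$, the entry $g_{21}$ does not vanish for $0<t\le\ell$. Hence $S>0$, $\Delta<4\pi^2/\ell^2$, and eventually $k=\sqrt{4-\Delta}\ge1$.

If $\alpha=0$, then $y\equiv k$. Otherwise $\sqrt{|\alpha|}\,e^\theta$ equals $k/\cosh k(t_*-t)$ for $\alpha<0$ and $k/\sinh k(t_*-t)$ for $\alpha>0$, with $t_*\ge\ell/2$. In all cases $y_0>0$ and $y_0^2=4-\Delta+o(1)$.

Suppose that $\Delta=-\omega^2$ with $\omega\ge0$. Then $\dot S\le1+\omega S/2$ and $y_0-\omega\ge1/(1+\omega)$. So $|g_{11}|\ge S/(2+2\omega)-1\to\infty$, which is impossible.

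Thus $\Delta>0$, $\Delta\to0$, and $y_0\to2$. Since $g_{11}$ is bounded, $S$ is bounded, hence $\dot S\to-1$, and hence $\theta_1-\theta_0$ is bounded. This requires $\alpha<0$, $\theta_0,\theta_1\to-\infty$, and $y_1\to-2$. But then $g_{21}=o(S)$, while eventually
$$g_{12}g_{21}=g_{11}g_{22}-1=S\Big(\tfrac12(y_1-y_0)\dot S-\tfrac14(y_0y_1+\Delta)S\Big)\ge S .$$
So $g_{12}$ is unbounded, a contradiction.\qed
\end{pf}

\begin{corollary}
For a hyperbolic or mixed cone, a timelike geodesic is longest if and only if the distance between its ends is finite. A point of $I^+$ with $\kappa=0$ is the end of a longest curve exactly when some timelike geodesic reaches it.
\end{corollary}

\noindent{\bf Example 1.} The metric of \cite{CMV} has $A,B=\frac12(T\pm X)$, so $\alpha=\beta=0$ and $\Gamma=4$. Here $y$ is constant and $\Delta=4-y^2$. By the formula for $g_{21}$ and the symmetry between $A$ and $B$, the cut time is $2\pi/\sqrt{4-y^2}$ for $|y|<2$ and is infinite otherwise. This agrees with \cite{P1}.

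\medskip
\noindent{\bf Example 2.} Up to orientation, the regular smooth spacelike horizontal curves of \cite{CMV} are the smooth timelike curves of the hyperbolic cone with $A,B=\frac12(X\pm T)$. Their endpoints are matrices with positive entries whose diagonal entries exceed $1$. Conversely, such a matrix equals $e^{t_1A}e^{t_2B}e^{t_3A}$ with all $t_i>0$. This broken curve is not an extremal, so its endpoint lies in $I^+$. Every element of $J^+$ maps $[0,\pi/2]$ into itself, so $J^+$ projects injectively to $AdS$.

Consequently, a point $x\in AdS$ is joined to $(1,0,0,0)$ by a regular smooth spacelike horizontal curve if and only if $x_1>1+|x_4|$. In that case exactly one of these curves is a geodesic, and it is the longest one.

\section{Sub-Lorentzian geodesics for elliptic cones}\label{s7}

Let $\mathcal C$ be elliptic, so that $\alpha,\beta<0$ and $\Omega=G$. Every solution $\theta$ of \eqref{geo} is periodic. In the proofs we rescale $A$ and $B$ so that $\alpha=\beta=-1$. Then
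\begin{equation}\label{pend}
E=y^2+2\cosh2\theta,\qquad W=2y^2-2E,\qquad L\sinh\theta=-(E-2)\sinh\theta .
\end{equation}
Here $E>2$ unless $\theta\equiv0$. A non-constant $\theta$ is odd about its zeros and even about the zeros of $y$. We call the points of these two kinds {\it centres}.

Let $\ell_*(E)$ be the infimum of the lengths of conjugate segments with a given $E$. Consider the form $\int Lc\,(L-\Delta)c$ on functions with $c=\dot c=0$ at both ends. Minimize its lowest eigenvalue over the segments with given $E$ and $\ell$. The result is continuous and is positive for small $\ell$. It is strictly decreasing in $\ell$, because eigenfunctions are analytic. Its zero, if there is one, is $\ell_*$. Hence $\ell_*$ is continuous with values in $(0,\infty]$, and it is attained when finite.

Put $e_1=A+B$, $e_2=A-B$, and $s_i=\langle e_i,e_i\rangle$. Then $e_2e_1=-e_1e_2=R$, and
$$U=e_1\cosh\theta+e_2\sinh\theta,\qquad P=\frac{2\cosh\theta}{s_1}e_1-\frac{2\sinh\theta}{s_2}e_2-\frac{y}{s_1s_2}R .$$
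Write the endpoint of a segment as $g=g_0+g_1e_1+g_2e_2+g_3R$. We now describe a segment by its length $\ell$ and the values $\theta(\tau)$, $y(\tau)$ at its midpoint $\tau$.

The reflection $y(\tau)\mapsto-y(\tau)$ acts on the endpoint by $g\mapsto g^*$, that is, $g_3\mapsto-g_3$. The reflection $\theta(\tau)\mapsto-\theta(\tau)$ acts by the anti-automorphism interchanging $A$ and $B$, that is, $g_2\mapsto-g_2$. Both preserve the argument of $g_0+ig_1$, which counts the sheets of $G$. So they fix all points of $G$ with $g_3=0$ and with $g_2=0$, respectively.

\begin{lemma}\label{lfac}
Fix a non-constant solution $\theta$ and a length $\ell$, and let the midpoint $\tau$ vary. Each of the quotients $g_2(\tau)/\theta(\tau)$ and $g_3(\tau)/y(\tau)$ extends analytically to $\mathbb R$, and it vanishes either identically or nowhere.
\end{lemma}

\begin{pf}
Mark the values of $\theta,y,U,P$ at the two ends by $0$ and $1$. Put $\sigma=(\theta_1+\theta_0)/2$ and $\delta=(\theta_1-\theta_0)/2$, and let a prime denote $d/d\tau$. From $g'=gU_1-U_0g$ we get
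$$g_3'=2\cosh\delta\,(g_2\cosh\sigma-g_1\sinh\sigma),\qquad g_2'=2\cosh\sigma\,(g_0\sinh\delta+s_1g_3\cosh\delta).$$
The scalar part and the $e_1$-part of $gP_1=P_0g$ are
$$\delta'g_3=2\sinh\delta\,(g_2\cosh\sigma-g_1\sinh\sigma),\qquad \sigma'g_2=2\sinh\sigma\,(g_0\sinh\delta+s_1g_3\cosh\delta).$$
So the Wronskian of $g_3$ and $\sinh\delta$ vanishes. By analyticity,
\begin{equation}\label{prop}
g_3(\tau)\sinh\delta(\tilde\tau)=g_3(\tilde\tau)\sinh\delta(\tau)\qquad\text{for all }\tau,\tilde\tau,\ell .
\end{equation}
The same holds for $g_2$ and $\sinh\sigma$.

If $\delta=0$, then $y_1=\pm y_0$. So either $\ell$ is a multiple of the period, or $y(\tau)=0$ and $\delta'=y_1\neq0$. Hence, when $\ell$ is not such a multiple, $\sinh\delta$ has the same simple zeros as $y$. When it is, $\delta\equiv0$, and differentiating \eqref{prop} in $\ell$ shows that $g_3$ is proportional to $y_1=\pm y(\tau)$.

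In the same way, $\sinh\sigma$ has the same simple zeros as $\theta$, unless $\ell$ is an odd multiple of the half-period. In that case $\sigma\equiv0$, and $g_2$ is proportional to $y_1$, which then has the same simple zeros as $\theta(\tau)$.\qed
\end{pf}

We call a length $\ell$ {\it critical} if $g_2\equiv0$ or $g_3\equiv0$.

\begin{lemma}\label{lcrit}
Let $E>2$. If $\ell$ is critical, then some segment of length $\ell$ is conjugate with $\eta$ proportional to $y$; in particular, $\ell\ge\ell_*$. If $\ell_*$ is finite, then it is critical.
\end{lemma}

\begin{pf}
Let $\ell$ be critical. By the reflections, $g(\tau)$ is even about one of the centres, so $g'=0$ there. The shift $\delta\theta=y$ therefore lies in the kernel of $d\Exp$. By Lemma~\ref{lneg} we have $\Delta>0$, and \eqref{dth} gives $\eta=2y/\Delta$.

Now let $\ell=\ell_*<\infty$, so that $\Delta>0$. The function $j(\tau)=\tr\mathcal M-2$ has a real zero. It does not change sign, because it has no zeros for smaller lengths. We claim that it vanishes at a centre.

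The function $\rho=y^2$ satisfies $\dot\rho^2=4\rho\big((\rho-E)^2-4\big)$. So $W=2\wp(t+t_*)+\text{const}$ for some complex $t_*$, and $L$ is the Lam\'e operator of degree one. All solutions of $Lc=\lambda c$ are meromorphic, with at most simple poles at the poles of $W$ \cite[Chapter~XXIII]{WW}. The Wronskian $\eta\dot\psi-\dot\eta\psi$ has derivative $-\Delta\eta\psi$, so its poles are at most simple too.

Expressed through fundamental systems, $\tr\mathcal M$ is a sum of products of such a Wronskian at $\tau-\ell/2$ with another at $\tau+\ell/2$. It also has both periods of $W$. Hence $j$ is an elliptic function of order at most two, and it is even about the centres. A real zero that is not a centre would be a multiple zero, and its mirror image would be a second one modulo the periods. This forces $j\equiv0$, and the claim follows.

Take a centre where $j=0$ as the origin of time. Since $W$ is even, the function $c$ of Lemma~\ref{ljac} can be taken even or odd, and then $\eta$ and $\psi$ have the same parity. If this is the parity of $y$, then $\eta$ is a multiple of $y$. Hence $g'(0)=0$, and $\ell_*$ is critical by Lemma~\ref{lfac}.

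Suppose instead that it is the parity of $\sinh\theta$. The Cauchy data of $\sinh\theta$, $\eta$, and $\psi$ are then proportional at $0$. On $[0,\ell_*/2]$, the data of $\psi$ gain an angle of at least $\pi$ over those of $\eta$. By \eqref{pend} and Sturm's theorem, they gain more than $\pi$ over those of $\sinh\theta$. So there are $t'\in(0,\ell_*/2)$ and $k\ne0$ such that $(\psi,\dot\psi)=k(\sinh\theta,y\cosh\theta)$ at both points $\pm t'$. At these points
$$\psi\big(R-\tfrac12yU\big)+\tfrac12\dot\psi V=k\big(R\sinh\theta+\tfrac12ye_2\big)=\tfrac14ks_2[e_1,P].$$

Let $g$ be the endpoint of the segment over $[-t',t']$. By Lemma~\ref{ljac}, $g^{-1}[e_1,P_0]g=[e_1,P_1]$. So $g^{-1}e_1g-e_1$ commutes with $P_1$ and is a multiple of it. It is also orthogonal to $P_1$, because $\cosh\theta_0=\cosh\theta_1$. Since $P_1$ is elliptic, $g$ commutes with $e_1$, that is, $g_2=g_3=0$. One of $\theta(0)$, $y(0)$ is non-zero, so the length $2t'<\ell_*$ is critical. This contradicts the first assertion.\qed
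\end{pf}

\begin{theorem}\label{tell}
Let the cone $\mathcal C$ be elliptic, and consider a timelike geodesic \eqref{geo} with the first integrals \eqref{ED}.
\begin{itemize}
\item[1.] If $\Delta\le0$, then all its segments are longest.
\item[2.] If $\Delta>0$, then a segment is longest if and only if its length is at most the least $\ell$ for which
\begin{equation}\label{cut}
\max_{t_0\in\mathbb R}\int_{t_0}^{t_0+\ell}\frac{\sqrt{\Delta D}\;\dot\theta^2}{E^2-4\alpha\beta+\Delta\dot\theta^2}\,dt=2\pi .
\end{equation}
For constant $\theta$ the integrand is replaced by its limit
$$\frac{\sqrt{\Delta D}\,\sin^2\omega t}{\omega^2+\Delta\sin^2\omega t},\qquad \omega^2=4\sqrt{\alpha\beta}.$$
\end{itemize}
\end{theorem}

\begin{pf}
The statement is invariant under rescaling of $A$ and $B$, so let $\alpha=\beta=-1$. We show that a segment is longest if and only if $\ell\le\ell_*(E)$, and then compute $\ell_*$.

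Let $E>2$ and $\ell>\ell_*$. The segment contains a piece of length $\ell_*$ whose midpoint is not a centre. By Lemma~\ref{lcrit}, one of the reflections gives a different geodesic with the same ends and length as this piece. Inserting it, we get a curve of length $\ell$ which is not analytic, and hence not longest. So the segment is not longest either.

Next consider the contractible set $\mathcal S=\{\theta(\tau)>0,\ y(\tau)>0,\ 0<\ell<\ell_*(E)\}$. By Lemmas~\ref{lfac} and~\ref{lcrit}, $g_2g_3\ne0$ on $\mathcal S$. Let $O$ be the part of $I^+$ where $g_2$ and $g_3$ have the same signs as on $\mathcal S$. The map $\Exp:\mathcal S\to O$ is a local diffeomorphism. It is proper by Lemma~\ref{lprop}, because $g_2g_3=0$ whenever $\theta(\tau)y(\tau)=0$ or $\ell=\ell_*$. By Lemma~\ref{lcov} it is injective. The three reflected copies of $\mathcal S$ give the three other patterns of signs.

A longest curve to a point of $\Exp(\mathcal S)$ exists by Lemma~\ref{lcomp}. It is a segment with $\theta(\tau)y(\tau)\ne0$ and $\ell<\ell_*$, so it belongs to $\mathcal S$. Hence all segments in $\mathcal S$ and in its copies are longest. By the lower semicontinuity of $d$, so are all segments with $\ell\le\ell_*(E)$.

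Suppose that a segment with $\theta\equiv0$ is longest and is longer than $\ell_*(2)$. Take a proper initial part of it of length $\ell>\ell_*(2)$, with endpoint $g$. By analyticity, this part is the only longest curve to $g$. Approximate $g$ by points with $g_2g_3\ne0$. By Lemmas~\ref{lprop} and~\ref{lsm}, a subsequence of the longest segments to these points converges to that part. This gives $\ell\le\ell_*(2)$, a contradiction.

If $\Delta\le0$, then $\ell_*=\infty$ by Lemma~\ref{lneg}. Let $\Delta>0$ and $E>2$. By \eqref{Q},
$$y^2Q(\dot y/y)=\Delta(E^2-4\alpha\beta+\Delta y^2).$$
So by \eqref{ph}, the integral in \eqref{cut} is the phase that a solution of $L\psi=\Delta\psi$ gains over $y$. When this gain is $\pi$, the matrix $\mathcal M$ has a negative eigenvalue, and $\tr\mathcal M\le-2$. When it is $2\pi$, we have $\tr\mathcal M\ge2$. An interval with gain $2\pi$ therefore contains a conjugate segment, and its length is at least $\ell_*$. In particular, $\ell_*$ is finite.

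By Lemma~\ref{lcrit}, the gain on some interval of length $\ell_*$ is a positive multiple of $2\pi$. Hence $\ell_*$ is the least solution of \eqref{cut}. The case $\theta\equiv0$ follows by letting $E\to2$ and using the continuity of $\ell_*$.\qed
\end{pf}

\begin{remark}
For an elliptic cone the cut time depends only on the first integral $E$, and not on the starting point of the oscillation of $\theta$. All cut points of timelike geodesics lie on the two surfaces $g_2=0$ and $g_3=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~A.~Agrachev, Yu.~L.~Sachkov, Control Theory from the Geometric Viewpoint, Springer, 2004.

\bibitem{BGRS} C.~J.~Braga Barros, J.~R.~Gon\c{c}alves, O.~G.~do Rocio, L.~A.~B.~San Martin, Controllability of two-dimensional bilinear systems, Proyecciones 15 (1996).

\bibitem{CMV} D.-C.~Chang, I.~Markina, A.~Vasil'ev, Sub-Lorentzian geometry on anti-de Sitter space, J. Math. Pures Appl. 90 (2008); arXiv:0708.0879.

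\bibitem{GMW} M.~Grochowski, A.~Medvedev, B.~Warhurst, 3-dimensional left-invariant sub-Lorentzian contact structures, arXiv:1602.05091.

\bibitem{GV} E.~Grong, A.~Vasil'ev, Sub-Riemannian and sub-Lorentzian geometry on $\SU(1,1)$ and on its universal cover, J. Geom. Mech. 3 (2011); arXiv:0910.0945.

\bibitem{Ha} A.~Hatcher, Algebraic Topology, Cambridge University Press, 2002.

\bibitem{HH} J.~Hilgert, K.~H.~Hofmann, Old and new on $\mathrm{Sl}(2)$, Manuscripta Math. 54 (1985).

\bibitem{JS} V.~Jurdjevic, H.~J.~Sussmann, Control systems on Lie groups, J. Differential Equations 12 (1972).

\bibitem{LLP} E.~A.~Ladeishchikov, L.~V.~Lokutsievskiy, N.~V.~Prilepin, Explicit formulas for extremals in sub-Lorentzian and Finsler problems on 2- and 3-dimensional Lie groups, arXiv:2507.00250.

\bibitem{P1} A.~V.~Podobryaev, One-parametric series of $\mathrm{SO}_{1,1}$-symmetric (sub-)Lorentzian structures on the universal covering of $\SL_2(\mathbb R)$, arXiv:2603.07259.

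\bibitem{P2} A.~V.~Podobryaev, Existence of the longest arcs for left-invariant three-dimensional contact sub-Lorentzian structures, arXiv:2603.07262.

\bibitem{Sa} Yu.~L.~Sachkov, Cut time and optimal synthesis in sub-Riemannian problem on the group of motions of a plane, arXiv:0903.0727.

\bibitem{SS} Yu.~L.~Sachkov, E.~F.~Sachkova, Sub-Lorentzian distance and spheres on the Heisenberg group, arXiv:2208.04073.

\bibitem{WW} E.~T.~Whittaker, G.~N.~Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
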